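\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcounter{mycount}
\theoremstyle{plain}
\newtheorem{theorem}[mycount]{Theorem}
\newtheorem{corollary}[mycount]{Corollary}
\newtheorem{lemma}[mycount]{Lemma}
\newtheorem{proposition}[mycount]{Proposition}
\newtheorem{conjecture}[mycount]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\asc}{\mathsf{asc}}
\newcommand{\ealm}{\mathsf{ealm}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Asymptotics of $000$-avoiding ascent sequences]{A decomposition of $000$-avoiding ascent sequences and their asymptotic enumeration}
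\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ascent sequence avoids $000$ if none of its letters occurs three times. Conway, Conway, Elvey Price and Guttmann conjectured that the number $a_n$ of such sequences of length $n$ is asymptotic to a constant times $n!\,(8/(3\pi^2))^n$. We use a recurrence for letters of bounded multiplicity that parallels the decomposition of ascent sequences at the entry after the last maximal, due to Fu, Jin, Lin, Yan and Zhou. This gives:
\begin{itemize}
\item a kernel identity in which the affine substitution behind the Fishburn series is replaced by a birational map of the plane;
\item the asymptotic formula
$$a_n\sim C\,n!\,\Bigl(\frac{8}{3\pi^2}\Bigr)^{n}\,n^{\frac23\log n+\beta},$$
where $C>0$ and $\beta$ is determined by a single orbit of that map. The conjectured formula is therefore false, and no power of $n$ can repair it;
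\item a proof that $(a_n)$ is not P-recursive.
\end{itemize}
\end{abstract}

\keywords{ascent sequences, pattern avoidance, maximal entries, kernel method, asymptotic enumeration}

\maketitle

\section{Introduction}

Ascent sequences first appeared in the work of Bousquet-M\'elou--Claesson--Dukes--Kitaev~\cite{bcdk}, as codes for $({\bf2+2})$-free posets. Duncan and Steingr\'imsson~\cite{ds} began the study of their patterns, and many classes defined by several patterns have since been counted; see for instance~\cite{bp,lkz}. Four single patterns of length three, namely $000$, $100$, $110$ and $120$, resisted exact enumeration and were investigated numerically by Conway--Conway--Elvey Price--Guttmann~\cite{cceg}. In this paper we find the precise asymptotics for the pattern $000$.

We start with the definitions. For a word $w=(w_1,\ldots,w_n)$ of nonnegative integers, let $\asc(w):=|\{i: w_i<w_{i+1}\}|$. The word is an {\em ascent sequence} if $w_1=0$ and
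$$
w_i\le \asc(w_1,\ldots,w_{i-1})+1\qquad(2\le i\le n).
$$
It {\em avoids $000$} if each letter occurs at most twice. Let $a_n$ be the number of $000$-avoiding ascent sequences of length $n$. For $n\geq1$ these numbers begin $1,2,4,10,27,83,277$.

Unrestricted ascent sequences have the generating function $\sum_{m\ge0}\prod_{i=1}^m(1-(1-z)^i)$, whose coefficients Zagier~\cite{zag} showed to be asymptotic to a constant times $n!\,(6/\pi^2)^n\sqrt n$. Hwang and Jin~\cite{hj} treated a large family of similar sums of products by the saddle-point method. Both works start from an explicit series, and no such series is known for $a_n$. The authors of~\cite{cceg} gave a polynomial-time algorithm for $a_n$ and a factorial lower bound. Their series analysis led to the following prediction, which we quote from the arXiv version.

\begin{conjecture}[\cite{cceg}]\label{conj}
There is a constant $C>0$ such that $a_n\sim C\,n!\,\mu^n$, where $\mu=8/(3\pi^2)$.
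\end{conjecture}

They add that subdominant factors, such as a power $n^g$, are presumably present, but that they could not estimate them. Our main result identifies the missing factor. To state it we need one constant. By Lemma~\ref{L:xi} below, exactly one sequence $1=\xi_0>\xi_1>\xi_2>\cdots$ tends to $0$ and satisfies
\begin{equation}\label{E:xi}
\xi_j-\xi_{j+1}=(1-\xi_j)(\xi_{j-1}-\xi_j)\qquad(j\ge1),
\end{equation}
and the limit
$$
\kappa:=\lim_{j\to\infty}\Bigl(\frac{2}{\xi_j}-j-\frac23\log j\Bigr)
$$
exists. All logarithms are natural.

\begin{theorem}\label{T:main}
There is a constant $C>0$ such that, as $n\to\infty$,
$$
a_n\sim C\,n!\,\Bigl(\frac{8}{3\pi^2}\Bigr)^{n}\,n^{\frac23\log n+\beta},
\qquad\text{where}\quad
\beta=2\kappa+\frac13+\frac23\log\frac{128}{9\pi^4}.
$$
Consequently, $a_n/(n!\,\mu^n)$ grows faster than every power of $n$, and Conjecture~\ref{conj} is false.
\end{theorem}

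\begin{corollary}\label{C:prec}
The sequence $(a_n)$ satisfies no nontrivial linear recurrence with polynomial coefficients.
\end{corollary}

\begin{remark}
We have no closed form for $C$ or $\kappa$. A rough computation with~\eqref{E:xi} gives $\xi_1\approx0.600$, $\kappa\approx1.5$ and $\beta\approx2$. These values are only indicative and are not used below.
\end{remark}

We use a counting recurrence that parallels the decomposition of Fu--Jin--Lin--Yan--Zhou~\cite{fjlyz}. They cut an ascent sequence at the entry that follows its initial staircase $0,1,2,\ldots$, and then either shorten the sequence or lengthen the staircase. The kernel of the resulting equation is solved by iterating an affine map. When each letter has a capacity, the same two moves lead to a birational map of the plane. We cannot iterate this map in closed form. Instead we integrate along one of its invariant curves, and obtain numbers that satisfy the counting recurrence up to exponentially small errors. Since the recurrence has nonnegative coefficients, these numbers can be compared with $a_n$.

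Three standard ideas are borrowed from elsewhere. The integral is modelled on the Cauchy--Heine formula for the coefficients of a divergent series~\cite{bal}. The pole of the curve is studied with an approximate Fatou coordinate~\cite{mil}. The final comparison is a variant of Doob's $h$-transform.

Section~\ref{sec:2} contains the decomposition and the kernel identity. The invariant curve is constructed in Section~\ref{sec:3} and examined near its pole in Section~\ref{sec:4}. Theorem~\ref{T:main} and Corollary~\ref{C:prec} are proved in Section~\ref{sec:5}. Throughout, $c$ and $C$ denote positive constants that may change from line to line, and
$$
T:=3\pi^2/8=1/\mu .
$$

\section{A decomposition of $000$-avoiding ascent sequences}\label{sec:2}

The aim of this section is the identity in Lemma~\ref{L:kernel}. An ascent sequence that begins with $(0,1,\ldots,k-1,i)$, where $i<k$, has $k$ maximal entries in the sense of~\cite{fjlyz}, and $i$ is its entry after the last maximal, denoted there by $\ealm$. We record in addition how often each letter may still be used.

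\begin{definition}
A {\em state} is a tuple $s=(c_0,\ldots,c_k;i)$ with $0\le i<k$, {\em capacities} $c_j\in\{0,1,2\}$ and $c_k=2$. A {\em continuation} of $s$ is a word $w$ such that $(0,1,\ldots,k-1,i)$ followed by $w$ is an ascent sequence, and $w$ uses each letter $j\le k$ at most $c_j$ times and each letter $j>k$ at most twice. We also admit the {\em initial state} $\varnothing:=(2;-1)$, with $k=0$ and $i=-1$. Its continuations are the $000$-avoiding ascent sequences. Let $a_r(s)$ be the number of continuations of $s$ of length $r$, so that $a_0(s)=1$ and $a_n(\varnothing)=a_n$.
\end{definition}

For each $j\le k$ with $c_j>0$, the {\em child} $s^j$ of $s$ is obtained by lowering $c_j$ by one, replacing $i$ by $j$ and, if $j>i$, appending the capacity $c_{k+1}=2$. A sum over $s'$ will always run over the children of $s$.

\begin{lemma}\label{L:dec}
For $r\ge1$ we have $a_r(s)=\sum_{s'}a_{r-1}(s')$.
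\end{lemma}
\begin{proof}
For $s=\varnothing$ the only child is $(1,2;0)$, and the claim is clear. Otherwise, consider a sequence $(0,1,\ldots,k-1,i,j,\ldots)$. Here $j\le k$. If $j\le i$, delete the entry $i$. If $j>i$, replace the entry $i$ by the new maximal $k$. Neither move changes the number of ascents up to and including the entry $j$. Hence the words that may follow $j$ are exactly the continuations of $s^j$.
\end{proof}

These are the moves of~\cite[Section~2]{fjlyz}. Read from left to right, the recurrence also agrees with the dynamic program in~\cite[Section~2.2]{cceg}. Let $e_1=e_1(s)$ and $e_2=e_2(s)$ be the numbers of capacities equal to $1$ and $2$, and put $p=p(s):=e_1+e_2\geq1$.

\begin{fact}\label{F:basic}
A state has $p$ children, and each of $e_1,e_2,p$ changes by at most one in passing to a child. Hence, for fixed $r$, we have $a_r(s)\le(p+r)^r$, and $a_r(s)/p^r\to1$ as $p\to\infty$. Moreover $a_r(s)\ge a_r\geq1$, since adding $k$ to all entries of a $000$-avoiding ascent sequence gives a continuation of $s$.
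\end{fact}

Take two points $P=(v,u)$ and $\tilde P=(\tilde v,\tilde u)$. Put $(y_0,y_1,y_2)=(1,v,u)$ and $(\tilde y_0,\tilde y_1,\tilde y_2)=(1,\tilde v,\tilde u)$, and define
$$
N_s(P):=\prod_{j=0}^ky_{c_j}=v^{e_1}u^{e_2},\qquad
W_s(P,\tilde P):=\prod_{j\le i}y_{c_j}\prod_{i<j\le k}\tilde y_{c_j}.
$$

\begin{lemma}\label{L:kernel}
Suppose that
\begin{equation}\label{E:kernel}
\tilde v-v=z(\tilde u-1)\quad\text{and}\quad \tilde u-u=zv(\tilde u-1).
\end{equation}
Then for every state $s$,
$$
z(\tilde u-1)\sum_{s'}W_{s'}(P,\tilde P)=(\tilde u-1)W_s(P,\tilde P)+N_s(\tilde P)-\tilde uN_s(P).
$$
\end{lemma}
\begin{proof}
For $-1\le j\le k$ let $X_j=\prod_{l\le j}y_{c_l}\prod_{j<l\le k}\tilde y_{c_l}$. Thus $X_{-1}=N_s(\tilde P)$, $X_i=W_s$ and $X_k=N_s(P)$. By~\eqref{E:kernel}, $z(\tilde u-1)y_{l-1}=\tilde y_l-y_l$ for $l=1,2$. So $z(\tilde u-1)W_{s^j}$ equals $X_{j-1}-X_j$ if $j\le i$, and $\tilde u(X_{j-1}-X_j)$ if $j>i$. When $c_j=0$ there is no child, and $X_{j-1}=X_j$. Summing over $j$ gives $(X_{-1}-X_i)+\tilde u(X_i-X_k)$.
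\end{proof}

\begin{remark}
If letters may be used without limit, all letters have the same weight $u$, and the kernel equation becomes $1/u=z+(1-z)/\tilde u$. This is the affine substitution iterated in~\cite{fjlyz}.
\end{remark}

\section{The construction of the invariant curve}\label{sec:3}

Equations~\eqref{E:kernel} define a birational map $P\mapsto\tilde P$ that fixes $(1,1)$. We now construct its invariant curve through this point. From here on, $z$ and $h$ are related by
$$
z=1-e^{-h}.
$$
For small $h$ the map is a step of size $h$ for the system $v'=u-1$, $u'=v(u-1)$. The relevant solution of this system is
$$
v_0(\sigma)=\frac{1+e^\sigma}{1-e^\sigma},\qquad
u_0(\sigma)=\frac{1+v_0(\sigma)^2}{2}=\frac{1+e^{2\sigma}}{(1-e^\sigma)^2}.
$$
Both functions are holomorphic and nonzero on the simply connected domain
$$
\cD:=\{\re\sigma<0\}\cup\{0<|\sigma|<1,\ |\arg(-\sigma)|<5\pi/6\}.
$$
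On $\cD$ define $S(\sigma):=\int_{-\infty}^{\sigma}\log u_0$. For $\re\sigma<0$,
$$
S(\sigma)=\sum_{j\ge1}\frac{2e^{j\sigma}}{j^2}+\sum_{j\ge1}\frac{(-1)^{j-1}e^{2j\sigma}}{2j^2},
$$
so $S$ increases on $(-\infty,0)$ from $0$ to $\pi^2/3+\pi^2/24=T$. As $\sigma\to0$ in $\cD$,
\begin{equation}\label{E:local}
\begin{gathered}
v_0=-\frac2\sigma\,(1+O(\sigma^2)),\qquad u_0=\frac2{\sigma^2}\,(1+O(\sigma^2)),\\
S=T+\sigma\bigl(2+\log2-2\log(-\sigma)\bigr)+O(\sigma^3).
\end{gathered}
\end{equation}
For $0<\varepsilon<1/4$ let
$\cD_\varepsilon:=\{\re\sigma\le-\varepsilon\}\cup\{\varepsilon\le|\sigma|\le1/2,\ |\arg(-\sigma)|\le4\pi/5\}$.

\begin{lemma}\label{L:outer}
Fix $\varepsilon$. For $\sigma\in\cD_\varepsilon$ and all small $h\neq0$ with $|\arg h|\le\pi/12$, there are functions $v,u,K$, holomorphic in $(\sigma,h)$ and real for real arguments, with the following properties. The points $P=P(\sigma):=(v(\sigma),u(\sigma))$ and $\tilde P=P(\sigma+h)$ satisfy~\eqref{E:kernel}, we have $K(\sigma)=\prod_{j\ge0}u(\sigma-jh)^{-1}$, and uniformly
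\begin{equation}\label{E:outer}
v=v_0+O(he^\sigma),\qquad u=u_0+O(he^\sigma),\qquad \log K=-S(\sigma)/h+O(e^\sigma).
\end{equation}
If $h>0$, then far to the left $v$ is a power series in $e^\sigma$ with positive coefficients.
\end{lemma}
\begin{proof}
Put $u(\sigma)=1+(v(\sigma)-v(\sigma-h))/z$. Then~\eqref{E:kernel} amounts to
$$
\bigl(v(\sigma+h)-v(\sigma)\bigr)\bigl(1-zv(\sigma)\bigr)=v(\sigma)-v(\sigma-h).
$$
With $q=e^h$, this is solved by $v=1+\sum_{j\ge1}b_je^{j\sigma}$, where $b_1=2$ and
$$
b_j=\sum_{i=1}^{j-1}\frac{(q-1)(q^i-1)}{(1-q^{1-j})(q^j-1)}\,b_ib_{j-i}\qquad(j\ge2).
$$
For $h>0$ all $b_j$ are positive, and at $h=0$ they all equal $2$. For $1\le l\le j$ we have $|1-q^{-l}|\asymp\min(1,l|h|)$, both in our sector and in the disc $|h|\le1/j$. So the fractions are bounded there, and comparison with the Catalan recurrence gives $|b_j|\le C^j$. Schwarz's lemma on the disc, and the trivial bound outside it, give $b_j=2+O(jC^j|h|)$. The same argument applies to the coefficients $b_j(1-q^{-j})/z$ of $u$. This proves the first two estimates in a fixed half-plane $\re\sigma\le-C$.

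For any other $\sigma\in\cD_\varepsilon$, the backward orbit $\sigma,\sigma-h,\sigma-2h,\ldots$ reaches that half-plane in $O(1/|h|)$ steps. It stays in $\cD$, at a distance bounded below from the zeros and poles of $u_0$ and $v_0$. Define $P(\sigma)$ by applying the map $P\mapsto\tilde P$ along this orbit. Near the solution $(v_0,u_0)$ the map has Lipschitz constant $1+O(h)$, and it reproduces one step of that solution with error $O(h^2)$. So the total error is $O(h)$. Finally,
$$
\sum_{j\ge0}\log u(\sigma-jh)=\sum_{j\ge0}\log u_0(\sigma-jh)+O(e^\sigma)=S(\sigma)/h+O(e^\sigma)
$$
by comparing the sum with an integral.
\end{proof}

Now set
$$
\Omega_s(\sigma,h):=\bigl(u(\sigma+h)-1\bigr)K(\sigma+h)\,W_s\bigl(P(\sigma),P(\sigma+h)\bigr),\qquad
\Theta_s(\sigma,h):=K(\sigma)N_s(P(\sigma)).
$$
Since $K(\sigma+h)u(\sigma+h)=K(\sigma)$, Lemma~\ref{L:kernel} becomes
\begin{equation}\label{E:tele}
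z\sum_{s'}\Omega_{s'}(\sigma,h)-\Omega_s(\sigma,h)=\Theta_s(\sigma+h,h)-\Theta_s(\sigma,h).
\end{equation}
Note also that $\Omega_\varnothing=(u(\sigma+h)-1)K(\sigma)$.

\section{The invariant curve near its pole}\label{sec:4}

In this section $h$ is real and tends to $0^+$, and $L:=\log(1/z)$. Our goal is Proposition~\ref{P:res}, which evaluates a contour integral of $\Omega_\varnothing$. Write $\sigma=hm$ and
$$
x(m):=zv(hm),\qquad V(m):=x(m)-x(m-1)=z^2(u(hm)-1).
$$
Then~\eqref{E:kernel} takes the form
\begin{equation}\label{E:map}
V(m)=(1-x(m))\,V(m+1),
\end{equation}
which we use to continue $x$ to the right. Since $x$ is a series in $e^{hm}$ with positive coefficients, $|x(m)|\le x(\re m)$. If the series converges and $x(m)<1$ for all real $m<m_1$, then by~\eqref{E:map} it converges for $\re m<m_1+1$. Hence there is a unique real $m_0$ with $x(m_0)=1$, and the series converges for $\re m<m_0+1$.

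Put $\hat x:=x-V/2$ and $D:=V-\hat x^2/2-\hat x^3/6$. With $x=x(m)$, $V=V(m)$ and $V_+=V(m+1)$, expansion of the cubic and~\eqref{E:map} give
$$
D(m+1)-D(m)=\tfrac14x^3V_+-\tfrac18(1+x)(V_+^2-V^2)-\tfrac1{48}(V_+^3+V^3).
$$
In particular,
\begin{equation}\label{E:energy}
D(m+1)-D(m)=O(x^3V)\qquad\text{if $|x|\le1/2$ and $V=O(x^2)$.}
\end{equation}

\subsection{The real orbit}
For $j\ge0$ let $\xi_j(z):=x(m_0-j)$. This sequence satisfies~\eqref{E:xi} and decreases from $1$ to $z$. Write $d_j(z):=\xi_{j-1}(z)-\xi_j(z)$.

\begin{lemma}\label{L:xi}
Exactly one strictly decreasing solution $(\xi_j)$ of~\eqref{E:xi} has $\xi_0=1$ and limit $0$. With $d_j:=\xi_{j-1}-\xi_j$, it satisfies $\sum_j|d_j(z)-d_j|=z$. There is a constant $\kappa$ such that $Y_j:=2/\xi_j$ satisfies
\begin{equation}\label{E:Y}
Y_j=j+\tfrac23\log j+\kappa+O\Bigl(\frac{\log j}{j}\Bigr),\qquad
Y_j-Y_{j-1}=1+\frac2{3j}+O\Bigl(\frac{\log j}{j^2}\Bigr).
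\end{equation}
\end{lemma}
\begin{proof}
Take two positive, strictly decreasing solutions starting at $1$. They obey $d_{j+1}=(1-\xi_j)d_j$. By induction, the one with the smaller $\xi_1$ has the larger $d_j$ for every $j$, and so it has the smaller limit. This gives uniqueness. It also shows that, for $z'<z$, the differences $d_j(z')-d_j(z)$ are positive and have sum $z-z'$. Letting $z'\to0$ gives existence and the stated sum.

For real $m\le m_0-1$ we have $V_+-V=xV_+\le\frac12(x(m+1)^2-x(m)^2)$. Summing along the backward orbit gives $V\le\frac12(x^2-z^2)\le x(x-z)$. Also $\sum_{j\ge0}V(m-j)=x-z$. So~\eqref{E:energy} yields $D+z^2/2+z^3/6=O(x^3(x-z))$ when $x\le1/2$. As $\hat x-z\ge(x-z)/2$, this says that
\begin{equation}\label{E:real}
V=\Bigl(\frac{\hat x^2-z^2}2+\frac{\hat x^3-z^3}6\Bigr)\bigl(1+O(x^2)\bigr)\qquad(m\text{ real},\ x\le1/2).
\end{equation}
Letting $z\to0$ we obtain
$$
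Y_j-Y_{j-1}=\frac{2d_j}{\xi_j\xi_{j-1}}=1+\frac{2}{3Y_j}+O(Y_j^{-2}).
$$
Hence $Y_j\sim j$, and $Y_j-\frac23\log Y_j-j$ has increments $O(j^{-2})$. This implies~\eqref{E:Y}.
\end{proof}

\begin{lemma}\label{L:prod}
Let $\gamma:=2\kappa+\frac23\log2-\frac23$. There is a constant $C_0$ such that
$$
\log K(hm_0)=-\frac Tz+\frac23L^2+\gamma L+C_0+o(1).
$$
\end{lemma}
\begin{proof}
We have $-\log K(hm_0)=\sum_{j\ge1}\log(1+U_j)$, where $U_j=d_j(z)/z^2$. We split the sum at $J=\lfloor z^{-1/4}\rfloor$. By~\eqref{E:Y},
$$
\log d_j=\log\frac{2(Y_j-Y_{j-1})}{Y_jY_{j-1}}
=\log2-2\log j+\frac{\frac53-2\kappa-\frac43\log j}{j}+O\Bigl(\frac{\log^2j}{j^2}\Bigr).
$$
By Lemma~\ref{L:xi}, replacing $1+U_j$ by $d_j/z^2$ for all $j\le J$ changes the sum by $O(zJ^2+z^2J^3)=o(1)$. Stirling's formula therefore gives
\begin{equation}\label{E:sum1}
\sum_{j\le J}\log(1+U_j)=J(2L+2+\log2-2\log J)-\tfrac23\log^2J+(\tfrac23-2\kappa)\log J+C_1+o(1).
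\end{equation}

For $j>J$, let $\varphi(U)=U^{-1}\log(1+U)$ and $Q(v)=Q_0(v)+zQ_1(v)$, where $Q_0=(v^2-1)/2$ and $Q_1=(v^3-1)/6$. The interval $[\xi_j(z)/z,\xi_{j-1}(z)/z]$ has length $zU_j$. If $\hat v$ is its midpoint, then $U_j=Q(\hat v)(1+O(z^2\hat v^2))$ by~\eqref{E:real}. Since $\varphi^{(l)}(U)=O(\varphi(U)(1+U)^{-l})$ for $l=1,2$, the midpoint rule gives
$$
\log(1+U_j)=U_j\varphi(U_j)=\frac1z\int_{\xi_j(z)/z}^{\xi_{j-1}(z)/z}
\bigl(\varphi(Q_0)+z\varphi'(Q_0)Q_1+O(z^2v^2\varphi(Q_0))\bigr)\,dv .
$$
Put $Y=2/\xi_J(z)$, so that $Y=J+\frac23\log J+\kappa+o(1/L)$. Summing over $j>J$ gives an integral from $1$ to $2/(zY)$, in which the error term contributes $O(L/J)=o(1)$.

The substitution $v=v_0(\sigma)$ shows that $\int_1^v\varphi(Q_0)=S(\sigma)$, which we evaluate by~\eqref{E:local}. For large $v$ we have $\varphi'(Q_0)Q_1=\frac2{3v}(1+\log2-2\log v)+O(v^{-3}\log v)$. With $L_1=L+\log2-\log Y$, it follows that
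\begin{equation}\label{E:sum2}
\sum_{j>J}\log(1+U_j)=\frac Tz-Y(2L+2+\log2-2\log Y)-\tfrac23L_1^2+\tfrac23(1+\log2)L_1+C_2+o(1).
\end{equation}
Now add~\eqref{E:sum1} and~\eqref{E:sum2}, and insert the expansion of $Y$. All unbounded terms involving $J$ cancel, and what remains is $T/z-\frac23L^2-\gamma L$ plus a constant plus $o(1)$.
\end{proof}

\subsection{Complex orbits}
We use the coordinate $t:=m-m_0$.

\begin{lemma}\label{L:inner}
We have $m_0=-\frac23\log(1/h)+O(1)$. There is a constant $M$ such that, for small $h$, the function $x$ is holomorphic on
$$
\cW:=\{t:\ |\arg(-t-M)|\le5\pi/6,\ -1\le\re\sigma\le1/2,\ |\im\sigma|\le1/2\},
$$
and there $|x|\le 1/2$, $x=O(1/t)$, $|V|\asymp|t|^{-2}$ and $\log u=-2\log(-ht)+O(1)$.
\end{lemma}
\begin{proof}
Put $\nu=m+\frac23\log(1/h)$, and define $w=w(m)$ by $x=zv_0(zw)$, so that $dx/dw=(x^2-z^2)/2$. Consider an orbit $m,m+1,\ldots$ that starts with $-1-h\le\re\sigma\le-1$ and $|\im\sigma|\le1/2$. We follow it as long as $\re\sigma\le1/2$ and $|\arg(-\nu-M)|\le5\pi/6$. On it $|\nu|\ge M/2$, and $|\nu-j|\ge c(|\nu|+j)$ for $j\geq0$. At the start, Lemma~\ref{L:outer} gives
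$$
w=m+O(1),\qquad D+z^2/2=O(z^3).
$$

We show by induction along the orbit that $|w-\nu|\le|\nu|/100$ and $|V|\le10|\nu|^{-2}$. The implied constants below do not depend on $M$. The two inequalities hold at the start. They imply $|zw|\le1.3$, and hence $|x|\asymp|x\pm z|\asymp1/|\nu|$ and $x=-2/w+O(z)$. If they hold at all earlier points, then summing~\eqref{E:energy} gives
\begin{equation}\label{E:cx}
V=\frac{\hat x^2-z^2}2+\frac{\hat x^3}6+O(|\nu|^{-4}+z^3)
\end{equation}
at the current point. By the midpoint rule,
$$
w(m)-w(m-1)=\int_{x-V}^{x}\frac{2\,dy}{y^2-z^2}
=1+\frac{\hat x}3+O(|\nu|^{-2}+z)=1-\frac2{3w}+O(|\nu|^{-2}+z).
$$
So $w+\frac23\log(-w)-\nu$ has increments $O(|\nu|^{-2}+z)$. It is bounded at the start and there are $O(1/z)$ steps, so it stays bounded. Thus $w=\nu+O(\log|\nu|)$. By~\eqref{E:cx},
$$
V=z^2\bigl(u_0(zw)-1\bigr)\bigl(1+O(|\nu|^{-1}+z)\bigr).
$$
For large $M$ and small $h$ these two estimates complete the induction. They also give the asserted bounds with $\nu$ in place of $t$, because the zeros $\pm\ii\pi/2$ of $u_0$ lie outside $|zw|\le1.3$.

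At the real point $\nu=-M-1$ we have $x\le1/2$ and $V\ge c/M^2$. Along the real orbit $V$ increases as long as $x<1$. So $m_0$ is reached within $O(M^2)$ further steps, and $\nu-t$ is a bounded real constant. It remains to enlarge $M$.
\end{proof}

Let $E:=\varepsilon_0e^{\ii\pi/4}$, where $\varepsilon_0<1/4$ is a small constant. For $0<\varrho<\varepsilon_0/2$, let $\Gamma_\varrho$ be the polygonal path with successive vertices
$$
\overline E,\quad \varrho-\ii\varrho,\quad-\varrho-\ii\varrho,\quad-\varrho+\ii\varrho,\quad\varrho+\ii\varrho,\quad E .
$$

\begin{proposition}\label{P:res}
If $\varepsilon_0$ is small enough, there is $C>0$ such that for each fixed $\varrho$,
$$
\frac1{2\pi\ii h}\int_{\Gamma_\varrho}\Omega_\varnothing(\sigma,h)\,d\sigma
\sim C\exp\Bigl(-\frac Tz+\frac23L^2+(\gamma+2)L\Bigr)\qquad(h\to0^+).
$$
\end{proposition}
\begin{proof}
We regard $x,V,u,K$ as functions of $t$. The left side is then
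\begin{equation}\label{E:int}
\frac1{2\pi\ii z^2}\int\frac{V(t)K(t)}{1-x(t)}\,dt .
\end{equation}

{\em The limit of $x$.} On the real line $x$ is increasing and convex, with $x(0)=1$ and $x(-1)=1-d_1(z)$. So $x(t-1)\le1-(1-t)d_1(z)$ for $0\le t<1$. By~\eqref{E:map} and $|x(t)|\le x(\re t)$, the functions $x$ are locally uniformly bounded on $\re t<1$. Any limit function is bounded on $\re t<0$ and takes the value $\xi_j$ at $-j$. A bounded holomorphic function on a half-plane is determined by such values. Hence $x$ converges locally uniformly on $\re t<1$ to a function $X$, and $X'(0)\ge d_1>0$.

For $\re t<0$ we have $|X(t)|\le X(\re t)<1$. The function $y\mapsto X(\ii y)$ is a characteristic function, being a continuous limit of characteristic functions. It tends to $0$ at infinity by Lemma~\ref{L:inner}. So it is not periodic, and $X(\ii y)\ne1$ for $y\ne0$. Also $X(t)-X(t-1)$ has no zero in $\re t<1$, since by~\eqref{E:map} a zero would propagate to the left and contradict Lemma~\ref{L:inner}.

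Fix $R$ much larger than $M$. Then fix $\eta\in(0,1)$ such that $0$ is the only zero of $1-X$ with $\re t\le\eta$ and $|\im t|\le R$. Let $\Gamma'$ consist of the segment $[\eta-\ii R,\eta+\ii R]$ and the two straight segments joining its ends to the ends of $\Gamma_\varrho$. These two segments lie in $\cW$, and their directions tend to $\pm\pi/4$. By Lemmas~\ref{L:outer} and~\ref{L:inner} and Hurwitz's theorem, the only singularity of the integrand between $\Gamma_\varrho$ and $\Gamma'$ is a simple pole at $t=0$. Therefore~\eqref{E:int} equals
$$
\frac{d_1+o(1)}{X'(0)}\,z^{-2}K(0)
$$
plus the corresponding integral over $\Gamma'$.

{\em The integral over $\Gamma'$.} Let $t$ lie on one of the slanted segments, or in a fixed compact set to the left of $\re t=-2M$. Lemma~\ref{L:inner} and Cauchy's estimates give $(\log u)''=O(|t-y|^{-2})$ at the points $t-y$ with $y\ge0$ and $\re\sigma\ge-1/2$. Further to the left, Lemma~\ref{L:outer} gives $(\log u)''=O(h^2e^\sigma)$. Comparing a sum with an integral,
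$$
(\log K)'(t)=-\sum_{j\ge0}(\log u)'(t-j)=-\log u(t)+O(1)=2\log|ht|+O(1),
$$
where the implied constant does not depend on $\varepsilon_0$. On compact subsets of $\re t<1$ the logarithmic derivative of $u=(V+z^2)/z^2$ is bounded. So the relation $K(t)=K(t-1)/u(t)$ extends the estimate $(\log K)'=-2L+O(1)$ to these sets.

It follows that $|K|\le Cz^{2\eta}K(0)$ on the vertical part of $\Gamma'$. On the slanted parts $|ht|\le2\varepsilon_0$. If $\varepsilon_0$ is small, $\log|K|$ therefore decreases outwards along them at rate at least $1$. Since $V/(1-x)$ is bounded on $\Gamma'$, the contribution of $\Gamma'$ is $O(z^{2\eta-2}K(0))$. Lemma~\ref{L:prod} completes the proof.
\end{proof}

\section{An approximate solution of the recurrence}\label{sec:5}

We now integrate~\eqref{E:tele} in both variables. This produces numbers $G_r(s)$ that nearly satisfy the recurrence of Lemma~\ref{L:dec}. All estimates in this section are uniform in the state $s$.

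\subsection{The choice of contours}
For a state $s$ and $r\ge1$, put
$$
f=f_{r,s}:=S^{-r}v_0^{e_1}u_0^{e_2},\qquad A_1:=\frac{Sv_0'}{S'v_0},\qquad A_2:=\frac{Su_0'}{S'u_0}.
$$
Then $f'/f=(S'/S)(e_1A_1+e_2A_2-r)$.

\begin{lemma}\label{L:mono}
On $(-\infty,0)$ we have $A_1\le A_2$. Both functions have positive derivative and tend to $\infty$ at $0$. Near $-\infty$ they are power series in $e^\sigma$ with leading term $2e^\sigma$.
\end{lemma}
\begin{proof}
Write $v=v_0$ and $u=u_0=(1+v^2)/2$. Then
$$
A_1=\frac{S}{v}\cdot\frac{u-1}{\log u},\qquad A_2=\frac{v^2}{u}\,A_1 .
$$
The factor $v^2/u$ increases from $1$, and the behaviour at both ends is clear. Next, $dS/dv=(\log u)/(u-1)$ lies in $[1/u,1]$, so $S\le v-1$. Since $(u-1)/\log u=\int_0^1u^\theta d\theta$, its logarithmic derivative in $u$ is at least $1/(2u)$ for $u\geq1$. Hence
\[
\frac{d}{dv}\log A_1\ge\frac1{u(v-1)}-\frac1v+\frac v{2u}=\frac1{u(v-1)}-\frac1{2uv}>0 .\qedhere
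\]
\end{proof}

Thus $f$ has a unique critical point $\sigma_*=\sigma_*(r,s)$ on $(-\infty,0)$, and
\begin{equation}\label{E:psize}
p\le r/A_1(\sigma_*)\le Cre^{-\sigma_*}.
\end{equation}
By~\eqref{E:local} we may fix $\varepsilon_0$ so small that Proposition~\ref{P:res} holds, that $\re S>T$ on the segment $(0,E]$, and that
$$
|\arg S|\le\pi/12,\qquad |\sigma v_0/2|,\ |\sigma^2u_0/2|\in[0.9,\,1.1]
$$
whenever $0<|\sigma|\le\varepsilon_0$ and $|\arg(-\sigma)|\le3\pi/4$.

\begin{lemma}\label{L:paths}
There are constants $0<\tau<\varepsilon_0/6$, $0<\delta\le\tau/4$ and $c>0$ such that $|\arg S|\le\pi/12$ on
$$
\cR:=\{\re\sigma\le-\tau/2,\ |\im\sigma|\le2\delta\}\cup\{\tau/2\le|\sigma|\le\varepsilon_0,\ |\arg(-\sigma)|\le3\pi/4\},
$$
and the following hold.
\begin{itemize}
\item[(a)] If $\sigma_*\ge-3\tau$, then $|f(E)|\le e^{-cr}T^{-r}$.
\item[(b)] If $\sigma_*\le-\tau$ and $|\theta|\le\delta$, then
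$$
f(\sigma_*+\ii\theta)=f(\sigma_*)\exp\bigl(-r\chi\theta^2+O(r\theta^3)\bigr)
$$
for some $\chi\asymp1$, and $|f(\sigma_*+\ii\theta)|\le e^{-cr\theta^2}f(\sigma_*)$.
\item[(c)] If $-3\tau\le\sigma_*\le-\tau$, then $|f|\le e^{-cr}f(\sigma_*)$ on the part of $\Gamma_{-\sigma_*}$ outside the segment $(\sigma_*-\ii\delta,\sigma_*+\ii\delta)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $|f(E)|\le|S(E)|^{-r}C^p$ with $|S(E)|>T$. By~\eqref{E:psize}, $p/r$ is as small as we wish if $\tau$ is small. This proves~(a).

Put $\varrho=-\sigma_*$ and $e_*=e_1+2e_2$. As $\varrho\to0$, the equation $f'(\sigma_*)=0$ and~\eqref{E:local} give $r\varrho\log u_0(-\varrho)\sim e_*T$. They also give
$$
\frac1{e_*}\log\frac{f(\varrho\omega)}{f(-\varrho)}\longrightarrow-(\omega+1)-\log(-\omega),
$$
locally uniformly for $|\arg(-\omega)|<5\pi/6$ and uniformly in $e_1/e_2$. On the segments $[-1,-1+\ii]$ and $[-1+\ii,1+\ii]$, the limit has negative real part except at $\omega=-1$. There its second derivative is $1$, while the left side has derivative exactly $0$. So for small $\varrho$ we have $|f|<f(\sigma_*)$ on the corresponding parts of $\Gamma_\varrho$, except at $\sigma_*$. The same holds on $[\varrho+\ii\varrho,E]$, where $|S|>T$, $|u_0|<u_0(\sigma_*)$ and $|v_0|<v_0(\sigma_*)$. The lower half of $\Gamma_\varrho$ follows by conjugation. Fix $\tau$ so that all this holds for $\varrho\le3\tau$.

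For $\sigma_*\le-\tau$, Lemma~\ref{L:mono} shows that $(\log f)''(\sigma_*)=(S'/S)(e_1A_1'+e_2A_2')\asymp r$. By~\eqref{E:psize}, all derivatives of $\log f$ of orders one to three are $O(r)$ on a disc of fixed radius about $\sigma_*$. This gives~(b) for small $\delta$. We also take $\delta$ small enough for the bound on $\arg S$.

Finally, in~(c) the pair $(e_1/r,e_2/r)$ and the point of the path range over a compact set. So the strict inequality found above holds with a uniform factor $e^{-cr}$.
\end{proof}

\subsection{The numbers $G_r(s)$}
Fix a small $h_1>0$ and put $z_1=1-e^{-h_1}$. For $\sigma\in\cR$ define
$$
I_{r,s}(\sigma):=\int_0^{z_1}\Omega_s(\sigma,h)\,\frac{dz}{h\,z^{r+1}},\qquad
J_{r,s}(\sigma):=\int_0^{z_1}\!\int_0^1\Theta_s(\sigma+\theta h,h)\,d\theta\,\frac{dz}{z^{r+1}} .
$$
These integrals converge by Lemma~\ref{L:outer}, since $\re S>0$ on $\cR$. For any path $\Gamma$ in $\cR$ from $\sigma_-$ to $\sigma_+$, identity~\eqref{E:tele} and Cauchy's theorem give
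\begin{equation}\label{E:flux}
\sum_{s'}\int_\Gamma I_{r-1,s'}\,d\sigma-\int_\Gamma I_{r,s}\,d\sigma=J_{r,s}(\sigma_+)-J_{r,s}(\sigma_-).
\end{equation}
By~\eqref{E:psize} we may fix $\Lambda$ such that, for $r\ge2$ and $\re\sigma\le\sigma_*(r,s)+1$, the condition $p|e^\sigma|\le\Lambda r$ holds for $(r,s)$ and for every $(r-1,s')$.

\begin{lemma}\label{L:IJ}
Let $h_1$ be small enough. For $\sigma\in\cR$ with $p|e^\sigma|\le\Lambda r$,
$$
I_{r,s}=r!\,f_{r,s}\,\vartheta_{r,s}\quad\text{and}\quad|J_{r,s}|\le C\,r!\,|f_{r,s}|,
$$
where $\vartheta_{r,s}$ is holomorphic and $|\vartheta_{r,s}|\le C$. If $\sigma$ is real and $r$ is large, then $\vartheta_{r,s}\ge c$. If $r$ is fixed and $\re\sigma\to-\infty$, then $\vartheta_{r,s}\to1$.
\end{lemma}
\begin{proof}
On $\cR$ we have $|u_0-1|\asymp|S|\asymp|e^\sigma|$, and $(u_0-1)/S\to1$ as $\re\sigma\to-\infty$. For $|\arg h|\le\pi/12$ and $|h|\le h_1$, Lemma~\ref{L:outer} gives
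$$
\Omega_s\,\frac{dz}{h\,z^{r+1}}=(u_0-1)\,v_0^{e_1}u_0^{e_2}\,
\exp\bigl(-S/h+O(|e^\sigma|+r|h|)\bigr)\frac{dh}{h^{r+2}} .
$$
Rotate the path of integration to the ray $h=S/\lambda$, $\lambda\geq|S|/h_1$. The arc $|h|=h_1$ contributes $O(C^r|S|^r/r!)$ to $\vartheta_{r,s}$. The ray contributes
$$
\frac{u_0-1}{S}\int_{|S|/h_1}^\infty\frac{\lambda^re^{-\lambda}}{r!}\exp\bigl(O(|e^\sigma|+r|S|/\lambda)\bigr)\,d\lambda .
$$
For $\lambda\ge r/10$ the last factor is bounded. For $\lambda<r/10$ it is at most $Ce^r$ if $h_1$ is small, and $(r/10)^{r+1}e^r=O(r!)$. So $\vartheta_{r,s}$ is bounded.

For real $\sigma$ the integrand is positive, and the range $r/2\le\lambda\le2r$ gives the lower bound. The limit follows by dominated convergence. The bound on $J_{r,s}$ is proved in the same way, starting from $\Theta_s(\sigma+\theta h,h)=v_0^{e_1}u_0^{e_2}\exp(-S/h+O(1+r|h|))$.
\end{proof}

\begin{definition}
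Let $\Gamma(r,s)$ be the segment $[\sigma_*-\ii\delta,\sigma_*+\ii\delta]$ if $\sigma_*<-2\tau$, and the path $\Gamma_{2\tau}$ otherwise. Define
$$
G_r(s):=\frac1{2\pi\ii}\int_{\Gamma(r,s)}I_{r,s}(\sigma)\,d\sigma,\qquad
M_r(s):=\begin{cases}r!\,f_{r,s}(\sigma_*)&\text{if }\sigma_*\le-\tau,\\ r!\,T^{-r}&\text{if }\sigma_*>-\tau.\end{cases}
$$
\end{definition}

\begin{proposition}\label{P:G}
The numbers $G_r(s)$ have the following properties.
\begin{itemize}
\item[(a)] $G_n(\varnothing)\sim C\,n!\,T^{-n}n^{\frac23\log n+\beta}$ for some $C>0$.
\item[(b)] If $r$ is large and $\sigma_*\le-\tau$, then $|G_r(s)|\ge c\,M_r(s)/\sqrt r$.
\item[(c)] If $r$ is large, then $\bigl|G_r(s)-\sum_{s'}G_{r-1}(s')\bigr|\le e^{-cr}M_r(s)$ for every $s$.
\item[(d)] For fixed $r$, the ratio $G_r(s)/p^r$ tends to a limit $g_r$ as $p\to\infty$. Moreover $g_r\to1$ as $r\to\infty$.
\end{itemize}
\end{proposition}
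\begin{proof}
(a) For large $n$ we have $\Gamma(n,\varnothing)=\Gamma_{2\tau}$. Exchange the two integrations, apply Proposition~\ref{P:res}, and put $\lambda=1/z$. Any range of $z$ bounded away from $0$ contributes $O(C^n)$. Hence, by Laplace's method,
$$
G_n(\varnothing)\sim C\int_1^\infty\lambda^{n+\gamma+1}e^{-T\lambda+\frac23\log^2\lambda}\,d\lambda
\sim C'\,n!\,T^{-n}n^{\gamma+1}e^{\frac23\log^2(n/T)} .
$$
It remains to note that $\gamma+1-\frac43\log T=\beta$.

(b) The paths $\Gamma_\varrho$ with $\tau\le\varrho\le3\tau$ are homotopic in $\cR$. By Lemmas~\ref{L:paths}(c) and~\ref{L:IJ}, we may therefore replace $\Gamma(r,s)$ by the vertical segment through $\sigma_*$, at a cost of $O(e^{-cr}M_r(s))$. On that segment, $\vartheta_{r,s}(\sigma_*+\ii\theta)=\vartheta_{r,s}(\sigma_*)+O(\theta)$ by Cauchy's estimate. Lemma~\ref{L:paths}(b) now gives
$$
G_r(s)=\frac{M_r(s)}{2\sqrt{\pi r\chi}}\bigl(\vartheta_{r,s}(\sigma_*)+O(r^{-1/2})\bigr).
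$$

(c) On $(-\infty,-\tau/2]$ the logarithmic derivative of $e_1A_1+e_2A_2$ is bounded below by a positive constant. Passing from $(r,s)$ to $(r-1,s')$ changes $e_1A_1+e_2A_2-r$ by $O(1)$ there.

Suppose first that $\sigma_*(r,s)>-\tau$. Then $\sigma_*(r-1,s')>-2\tau$ for large $r$, so all the contours involved equal $\Gamma_{2\tau}$. The claim follows from~\eqref{E:flux} and Lemmas~\ref{L:paths}(a) and~\ref{L:IJ}.

Now suppose that $\sigma_*=\sigma_*(r,s)\le-\tau$. Then $\sigma_*(r-1,s')=\sigma_*+O(1/r)$. We replace every contour by $[\sigma_*-\ii\delta,\sigma_*+\ii\delta]$. A contour that is itself a vertical segment differs from this one by two horizontal segments of length $O(1/r)$. A contour $\Gamma_{2\tau}$ can occur only if $\sigma_*\ge-3\tau$, and then the difference is the path in Lemma~\ref{L:paths}(c). On all these connecting paths, $r!\,|f_{r,s}|\le Ce^{-cr}M_r(s)$. By Lemma~\ref{L:IJ}, we also have there
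$$
\sum_{s'}|I_{r-1,s'}|\le C\,\frac{p|S|}{r}\,r!\,|f_{r,s}|\le C\,r!\,|f_{r,s}| .
$$
So the replacement costs $O(e^{-cr}M_r(s))$. On the common segment we apply~\eqref{E:flux}, and bound its right side by Lemmas~\ref{L:paths}(b) and~\ref{L:IJ}.

(d) As $p\to\infty$ we have $\sigma_*\to-\infty$ and $pS(\sigma_*+\ii\theta)\to re^{\ii\theta}$. Also $v_0^{e_1}u_0^{e_2}=\exp(pS(1+o(1)))$ on the contour. By Lemma~\ref{L:IJ},
$$
g_r=\frac{r!}{2\pi r^r}\int_{-\delta}^{\delta}\exp\bigl(re^{\ii\theta}-\ii r\theta\bigr)\,d\theta .
$$
With $\pi$ in place of $\delta$ the right side equals $1$. Hence $g_r=1+O(\sqrt r\,e^{-r(1-\cos\delta)})$.
\end{proof}

\subsection{Comparison with the true counts}
All the ingredients for our main result are now available.

\begin{proof}[{\bf Proof of Theorem~\ref{T:main}}]
Let $B_r:=\sup_s|G_r(s)|/a_r(s)$. This is finite for each $r$. Indeed, Proposition~\ref{P:G}(d) and Fact~\ref{F:basic} cover large $p$, and $G_r(s)$ takes only finitely many values when $p$ is bounded.

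For large $r$ we claim that
$$
M_r(s)\le C\sqrt r\,B_r\,a_r(s).
$$
If $\sigma_*\le-\tau$, this is Proposition~\ref{P:G}(b). Otherwise, part~(a) and Fact~\ref{F:basic} give $M_r(s)\le G_r(\varnothing)\le B_ra_r\le B_ra_r(s)$. By part~(c), it follows that for large $r$,
\begin{equation}\label{E:comp}
\Bigl|G_r(s)-\sum_{s'}G_{r-1}(s')\Bigr|\le e^{-cr}B_r\,a_r(s).
\end{equation}
Together with Lemma~\ref{L:dec}, this gives $B_r\le B_{r-1}+e^{-cr}B_r$. Hence $B_r$ is bounded, say by $B$, for all large $r$.

Let $\mathcal L_j$ be the multiset of states reached from $\varnothing$ in $j$ steps. It has $a_j$ elements, and $\sum_{s\in\mathcal L_{n-r}}a_r(s)=a_n$. Fix a large $l$, and sum~\eqref{E:comp} over $s\in\mathcal L_{n-r}$ and $l<r\le n$. The sum telescopes, and we obtain
$$
\Bigl|G_n(\varnothing)-\sum_{s\in\mathcal L_{n-l}}G_l(s)\Bigr|\le CBe^{-cl}a_n .
$$
Let $0<\varepsilon\le1/4$. Choose $l$ so that $CBe^{-cl}\le\varepsilon$ and $|g_l-1|<\varepsilon$. By Proposition~\ref{P:G}(d) and Fact~\ref{F:basic}, there is $p_0$ such that $|G_l(s)-a_l(s)|\le\varepsilon a_l(s)$ whenever $p>p_0$. For $p\le p_0$ this difference is at most $C_\varepsilon:=(B+1)(p_0+l)^l$. Therefore
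$$
|G_n(\varnothing)-a_n|\le2\varepsilon a_n+C_\varepsilon a_{n-l}.
$$

Put $\rho_n=a_n/G_n(\varnothing)$ for large $n$. Since $G_{n-l}(\varnothing)=o(G_n(\varnothing))$, we get
$$
|1-\rho_n|\le2\varepsilon\rho_n+o(1)\,\rho_{n-l}.
$$
Taking $\varepsilon=1/4$ shows by induction that $\rho_n$ is bounded. Letting $\varepsilon\to0$ then shows that $\rho_n\to1$. The theorem follows from Proposition~\ref{P:G}(a).
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{C:prec}}]
Let $F(y)=\sum_na_ny^n/n!$. By Theorem~\ref{T:main}, for each fixed $j\ge0$,
\begin{equation}\label{E:growth}
\log F^{(j)}(T-\epsilon)\sim\tfrac23\log^2(1/\epsilon)\qquad(\epsilon\to0^+).
\end{equation}
If $(a_n)$ were P-recursive, then $F$ would satisfy a linear differential equation of some order $d$ with polynomial coefficients. We use the Hukuhara--Turrittin theorem~\cite[Theorem~19.1]{was}. For small $\epsilon>0$, it gives the companion system a fundamental matrix $Z(\epsilon)e^{\Pi(\epsilon)}$, where $Z$ and $Z^{-1}$ are bounded by a power of $1/\epsilon$, and $\Pi$ is diagonal with entries that are polynomials in a fractional power of $1/\epsilon$. So the norm of $(F,F',\ldots,F^{(d-1)})$ at $T-\epsilon$ is either bounded by a power of $1/\epsilon$, or at least $\exp(c\epsilon^{-c})$. Both cases contradict~\eqref{E:growth}.
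\end{proof}

\section*{Final remarks}

The proofs of Lemmas~\ref{L:dec} and~\ref{L:kernel} work for any bound on the multiplicities, that is, for every pattern $00\cdots0$. The kernel then becomes a birational map in higher dimension. We have not carried out the analysis of Section~\ref{sec:4} for these maps. Nor does the present argument address the patterns $100$, $110$ and $120$.

\end{document}
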